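\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\power}[1]{[\![#1]\!]}
\newcommand{\laurent}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{A short proof of the comparison of Morava $E$-theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

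\begin{abstract}
Torii proved that Morava $E$-theory of height $n$ is the
$S_{n+1}$-invariant part of a coefficient extension, and deduced that on
finite spectra it is determined by Morava $E$-theory of height $n+1$. We
give a short proof, in which the Miller--Ravenel--Wilson calculation is
replaced by the fact that $n$ and $n+1$ are coprime.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and an integer $n\ge 1$. Chromatic homotopy theory divides
$p$-local stable homotopy theory into layers. The layer of height $n$ is
studied through Morava $E$-theory $E_n$ and the action of the extended
stabilizer group $G_n=\Gamma\ltimes S_n$, where $\Gamma$ is the Galois group
of the residue field. To put the layers together again one has to compare
adjacent heights.

The model for such a comparison is the Chern character, which passes from
height one to height zero. Ando, Morava and Sadofsky \cite{AMS} found an
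analogue at higher heights, and Torii \cite{Torii10} made it equivariant. He
constructed a coefficient extension $\B^*(-)$ of $E_n^*(-)$, an action of
$\G=G_n\times_\Gamma G_{n+1}$ on it, and equivariant multiplicative
transformations
\[
  E_{n+1}^*(X)\stackrel{\Theta}{\longrightarrow}\B^*(X)
  \stackrel{I}{\longleftarrow}E_n^*(X).
\]
The kernel of $\G\to G_n$ is $S_{n+1}$, so $G_n$ acts on the
$S_{n+1}$-invariants of $\B^*(X)$. Our purpose is to give a simpler proof of
Torii's main theorem.

\begin{theoremA}[Theorem~\ref{thm:main}]
Let $X$ be any spectrum. Then $I$ induces a natural isomorphism
\[
  E_n^*(X)\cong H^0(S_{n+1};\B^*(X))
\]
of $E_n^*$-modules with compatible continuous $G_n$-action. If $X$ is
finite, then the $G_{n+1}$-equivariant $E_{n+1}^*$-module $E_{n+1}^*(X)$
determines the $G_n$-equivariant $E_n^*$-module $E_n^*(X)$.
\end{theoremA}

The residue field $L$ of $\B^0$ is an infinite Galois extension of
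$\F\laurent{u_n}$, where $\F$ is the residue field of $E_n^0$. The difficulty
of the theorem lies in the equality $H^0(S_{n+1};L)=\F$. Torii derives it
from the calculation of $\mathrm{Ext}^0_{BP_*BP}(BP_*,M_n^1)$ by Miller,
Ravenel and Wilson \cite[Theorem~5.10]{MRW}, together with results of
\cite{Torii03}. He then passes to finite spectra by the Landweber filtration
theorem. The equality also follows from the recent work of Barthel, Mann,
Ray, Schlank, Senger, Weinstein and Zhou \cite[Theorem~D]{BMRSSWZ}, who use
perfectoid geometry to compute the cohomology of the norm one subgroup with
coefficients in the completion of $L$.

Our argument needs no formula for the action. A field of Laurent series is
finite over the closed subfield generated by any nonconstant element. Hence a
nonconstant invariant would force $S_{n+1}$ to act on $\F\laurent{u_n}$
through a finite group. But an element which acts trivially is an
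automorphism of a formal group law of generic height $n$ and special height
$n+1$. Its degree over $\Qp$ divides both numbers, so it is central, and the
center has infinite index. The theorem follows by induction on the length of
a module and passage to limits. The Landweber filtration theorem and the
auxiliary theory $\mathbb{C}^*(-)$ of \cite{Torii10} are not needed. The same
proof shows that a single element of $S_{n+1}$ suffices to cut out
$E_n^*(X)$.

The objects in \S\ref{sec:fgl} and \S\ref{sec:chern} are Torii's
\cite{Torii03,Torii10}, and Lemma~\ref{lem:gross} is a theorem of Gross
\cite{Gross}. We prove what we use about them, starting from standard facts on
formal groups and commutative algebra. The induction in \S\ref{sec:compare} is
a variant of those in \cite[\S6]{Torii10}. Bounding the degree of an
endomorphism by the height is a classical idea, found in Lubin's work
\cite{Lubin}. Our contribution is its use in \S\ref{sec:field} to determine
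the invariants.

The note has four further sections. In \S\ref{sec:fgl} we construct the field
$L$ and its $\G$-action. In \S\ref{sec:chern} we lift them to $\B^*(-)$ and
define $\Theta$ and $I$. In \S\ref{sec:field} we determine the invariants of
$L$, and in \S\ref{sec:compare} we deduce Theorem~A.

\section{Degeneration of formal group laws}\label{sec:fgl}

In this section we recall two classical theorems and use them to construct
the action of $\G$ on $L$.

A \emph{pair} $(T,P)$ is a commutative $\mathbb{Z}_{(p)}$-algebra $T$ with a
one-dimensional commutative $p$-typical formal group law $P$. A morphism
$(\alpha,f):(T,P)\to(T',P')$ consists of a ring homomorphism
$\alpha:T\to T'$ and an isomorphism $f:\alpha_*P\to P'$. Composition is given
by $(\alpha',f')(\alpha,f)=(\alpha'\alpha,\,f'\circ\alpha'_*f)$. Our arrows
are opposite to those of \cite{Torii10}, so that groups act on rings from the
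left.

Let $\F$ be an algebraic extension of $\mathbb{F}_p$ containing
$\mathbb{F}_{p^n}$ and $\mathbb{F}_{p^{n+1}}$. Put
$\Gamma=\Gal(\F/\mathbb{F}_p)$ and $W=W(\F)$. For $m=n,n+1$, let $H_m$ be the
Honda law over $\mathbb{F}_p$, with $p$-series $X^{p^m}$. Let $\wF_m$ be its
$p$-typical deformation over $E_m^0=W\power{u_1,\dots,u_{m-1}}$ with
\[
  [p](X)=pX+_{\wF_m}u_1X^p+_{\wF_m}\cdots
  +_{\wF_m}u_{m-1}X^{p^{m-1}}+_{\wF_m}X^{p^m}.
\]
We use the following facts.

\begin{itemize}
\item[(F1)] (See \cite{Hazewinkel} and \cite[Appendix~A2]{Ravenel}.) Over a
separably closed field of characteristic $p$, every law of height $m$ is
isomorphic to $H_m$. Over any field containing $\mathbb{F}_{p^m}$, the
endomorphisms of $H_m$ are the formal sums $\sum^{H_m}_{j\ge0}c_jX^{p^j}$
with $c_j\in\mathbb{F}_{p^m}$. They form the maximal order $\mathcal{O}_m$ of
a central division algebra $D_m$ of dimension $m^2$ over $\Qp$.

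\item[(F2)] (Lubin and Tate \cite{LT}; see also \cite{Rezk}.) Let $(T,P)$ be
a pair with $T$ complete Noetherian local, and let $(k,\overline{P})$ be its
reduction to the residue field, which need not be perfect. Every morphism
$(\F,H_m)\to(k,\overline{P})$ lifts to a unique morphism
$(E_m^0,\wF_m)\to(T,P)$ whose ring homomorphism is local.
\end{itemize}

Put $S_m=\mathcal{O}_m^\times$ and $G_m=\Aut(\F,H_m)=\Gamma\ltimes S_m$. By
(F2), $G_m$ acts on $(E_m^0,\wF_m)$.

For a pair $(T,P)$, let $I_n(P)$ be the ideal generated by the coefficients
of $[p]_P(X)$ in degrees less than $p^n$. Isomorphic laws have the same
ideal. Hence every morphism of pairs satisfies
\begin{equation}\label{eq:ideal}
  \alpha(I_n(P))\,T'=I_n(P').
\end{equation}
For $\wF_n$ this ideal is the maximal ideal $\m$ of $E_n^0$. For $\wF_{n+1}$
it is the prime ideal $I_n=(p,u_1,\dots,u_{n-1})$ of $E_{n+1}^0$.

Write $t=u_n$, $R=E_{n+1}^0/I_n=\F\power{t}$ and $K=\F\laurent{t}$, and let
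$F$ be the reduction of $\wF_{n+1}$ to $R$. By \eqref{eq:ideal}, $G_{n+1}$
acts on $(R,F)$, and hence on $(K,F)$. This action preserves the valuation
$v$ of $K$. We normalize $v$ by $v(t)=1$ and extend it, uniquely, to a
separable closure $K^{\rm sep}$. With $q=p^n$ we have
\[
  [p]_F(X)=V(X^q),\qquad\text{where } V(Y)=F(tY,Y^p).
\]
Thus $F$ has height $n$ over $K$. By (F1) we may fix an isomorphism
$\Phi(X)=\sum_{j\ge1}a_jX^j$ from $F$ to $H_n$ over $K^{\rm sep}$. Let
$L=K(a_1,a_2,\dots)$.

\begin{lemma}[{Gross \cite[Theorem~3.5]{Gross}}]\label{lem:gross}
The extension $L/K$ is Galois with residue field $\F$. For every $s\in S_n$
there is $\tau\in\Gal(L/K)$ with $\tau_*\Phi=s\circ\Phi$.
\end{lemma}

\begin{proof}
By (F1), every conjugate of $\Phi$ over $K$ has the form $s\circ\Phi$ with
$s\in S_n$. So $L/K$ is Galois. Moreover there are at most $(q-1)q^i$ such
series modulo $X^{p^i+1}$. Hence $L(i)=K(a_1,a_2,\dots,a_{p^i})$ has degree
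at most $(q-1)q^i$ over $K$.

The identity $\Phi([p]_F(X))=\Phi(X)^q$ says that
\[
  a_j^q=t^ja_j+\sum_{k<j}c_{jk}a_k ,
\]
where $c_{jk}\in R$ is the coefficient of $Y^j$ in $V(Y)^k$. This gives
$v(a_1)=1/(q-1)$, and by induction $v(a_j)>0$ for all $j$. Since
$V(Y)\equiv Y^p \bmod t$, it follows that $v(a_{pk}^q-a_k)>1$ for all $k$. By
induction on $i$ we obtain
\[
  v(a_{p^i})=\frac{1}{(q-1)q^i}.
\]
So $L(i)/K$ is totally ramified of degree exactly $(q-1)q^i$. Therefore every
$s\circ\Phi$ agrees with a conjugate of $\Phi$ modulo $X^{p^i+1}$. The last
assertion follows from the compactness of $\Gal(L/K)$.
\end{proof}

Let $\varphi:(\F,H_n)\to(L,F)$ be the morphism given by the inclusion and
$\Phi^{-1}$. Recall that $\G=G_n\times_\Gamma G_{n+1}$.

\begin{proposition}[{cf.\ \cite[\S2.4]{Torii03}}]\label{prop:action}
For $(h,g)\in\G$ there is a unique automorphism $\gamma$ of $(L,F)$ which
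extends the action of $g$ on $(K,F)$ and satisfies $\gamma\varphi=\varphi h$.
These automorphisms form an action of $\G$.
\end{proposition}

\begin{proof}
Let $g$ act on $(K,F)$ as $(\alpha,f)$. Then $h=(\alpha|_\F,s)$ for some
$s\in S_n$. We seek $\gamma=(\sigma,f)$, where $\sigma$ extends $\alpha$ and
\begin{equation}\label{eq:action}
  \sigma_*\Phi=s^{-1}\circ\Phi\circ f.
\end{equation}
This equation determines $\sigma$ on $L$. For existence, extend $\alpha$ to
an automorphism $\sigma_0$ of $K^{\rm sep}$. Both $\sigma_{0*}\Phi$ and
$\Phi\circ f$ are isomorphisms $\alpha_*F\to H_n$, so
$\sigma_{0*}\Phi=s_0\circ\Phi\circ f$ for some $s_0\in S_n$. In particular
$\sigma_0(L)=L$. By Lemma~\ref{lem:gross} there is $\tau\in\Gal(L/K)$ with
$\tau_*\Phi=s_0^{-1}\circ s^{-1}\circ\Phi$. Then $\sigma=\tau\sigma_0$
satisfies \eqref{eq:action}. Uniqueness shows that $(h,g)\mapsto\gamma$ is a
homomorphism.
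\end{proof}

\section{The theory $\B^*(-)$ and the Chern character $\Theta$}
\label{sec:chern}

In this section we lift the action on $L$ to characteristic zero and pass to
cohomology theories.

Let $\A^0$ be the completed local ring of $E_{n+1}^0$ at $I_n$. It has
residue field $K$, and $G_{n+1}$ acts on it. Explicitly,
$\A^0=W\laurent{u_n}^\wedge_p\power{u_1,\dots,u_{n-1}}$. Over a complete
local ring, reduction is an equivalence between finite \'etale algebras over
the ring and over its residue field \cite[Proposition~I.4.4]{Milne}. So the
finite subextensions of $L/K$ lift to finite \'etale $\A^0$-algebras. Let
$\B^0$ be the $I_n$-adic completion of their union. Then
\[
  \B^0=B\power{u_1,\dots,u_{n-1}},
\]
where $B$ is a complete discrete valuation ring with uniformizer $p$ and
residue field $L$. Thus $\B^0$ is a complete regular local ring of dimension
$n$, with maximal ideal $I_n\B^0$.

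By the same equivalence, an automorphism of $\A^0$ and a compatible
automorphism of $L$ come from a unique automorphism of $\B^0$. Hence the
action of Proposition~\ref{prop:action} lifts uniquely to an action of $\G$
on $(\B^0,\wF_{n+1})$ for which the inclusion
\[
  \theta:(E_{n+1}^0,\wF_{n+1})\longrightarrow(\B^0,\wF_{n+1})
\]
is equivariant along $\G\to G_{n+1}$. By (F2), the morphism $\varphi$ has a
unique lift
\[
  \iota:(E_n^0,\wF_n)\longrightarrow(\B^0,\wF_{n+1}).
\]
We regard $\B^0$ as an $E_n^0$-algebra through $\iota$.

\begin{lemma}\label{lem:flat}
The morphism $\iota$ is equivariant along $\G\to G_n$. The ring $\B^0$ is
flat over $E_n^0$, and $\m\B^0$ is its maximal ideal.
\end{lemma}

\begin{proof}
For $\gamma=(h,g)\in\G$, the morphisms $\gamma\iota$ and $\iota h$ both lift
$\gamma\varphi=\varphi h$. So they are equal by (F2). By \eqref{eq:ideal} we
have $\m\B^0=I_n\B^0$. Finally, a local homomorphism between regular local
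rings of the same dimension is flat if its closed fibre has dimension zero
\cite[Theorem~23.1]{Matsumura}.
\end{proof}

A pair $(T,P)$ makes $T^*=T[u^{\pm1}]$, with $|u|=-2$, into a $BP^*$-algebra.
For a finite spectrum $Z$ put $T^*(Z)=T^*\otimes_{BP^*}BP^*(Z)$. Each
$T^j(Z)$ is a finitely generated $T$-module. Since $BP_*BP$ classifies strict
isomorphisms of $p$-typical laws, and the leading coefficient of an
isomorphism can be absorbed in $u$, the coaction on $BP^*(Z)$ gives the
following standard fact (see \cite[Appendix~A2]{Ravenel} and \cite{Rezk}).

\begin{itemize}
\item[(F3)] A morphism $(T,P)\to(T',P')$ induces a multiplicative map
$T^*(Z)\to T'^*(Z)$, natural in $Z$ and compatible with composition. Its
linear extension $T'\otimes_TT^j(Z)\to T'^j(Z)$ is an isomorphism.
\end{itemize}

For an arbitrary spectrum $X$ put
\begin{equation}\label{eq:limit}
  T^j(X)=\varprojlim_{Z\to X}T^j(Z),
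\end{equation}
where $Z$ runs over the finite spectra mapping to $X$. Applied to
$(E_m^0,\wF_m)$ and $(\B^0,\wF_{n+1})$, this is the definition of the
cohomology theories $E_m^*(-)$ and $\B^*(-)$ in \cite{Torii10}. We give these
groups the inverse limit of the maximal-adic topologies. The action of $G_m$
on $E_m^*(X)$ given by (F3) is the usual one, and it is continuous
(cf.\ \cite{DH}).

By (F3), the group $\G$ acts on $\B^*(X)$, and $\theta$ and $\iota$ induce
equivariant multiplicative transformations
\[
  \Theta:E_{n+1}^*(X)\longrightarrow\B^*(X),\qquad
  I:E_n^*(X)\longrightarrow\B^*(X).
\]
These are the action and the maps of \cite[\S4]{Torii10}. Indeed, the action
there is also the \'etale lift of \eqref{eq:action}, and the map $I$ there
also comes from a lift of $\varphi$. For finite $Z$, (F3) gives isomorphisms
\begin{equation}\label{eq:basechange}
  \B^*\otimes_{E_{n+1}^*}E_{n+1}^*(Z)\;\cong\;\B^*(Z)\;\cong\;
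  \B^*\otimes_{E_n^*}E_n^*(Z).
\end{equation}
They are equivariant for the diagonal actions of $\G$.

\section{The invariant field $H^0(S_{n+1};L)$}\label{sec:field}

In this section we show that the only $S_{n+1}$-invariant elements of $L$ are
the constants.

\begin{lemma}\label{lem:kernel}
If $g\in S_{n+1}$ acts trivially on the field $K$, then $g\in\Zp^\times$.
\end{lemma}

\begin{proof}
Such an element acts on $(R,F)$ as $(\mathrm{id},f)$, where $f$ is an
automorphism of $F$ over $R$ which reduces to $g$ modulo $t$. Conjugation by
$\Phi$ and reduction modulo $t$ are homomorphisms of $\Zp$-algebras
\[
  D_n\longleftarrow\End_R(F)\longrightarrow D_{n+1},
\]
and the first is injective. So $\Qp\otimes_{\Zp}\Zp[f]$ is a subfield of
$D_n$. Being a field, it maps isomorphically onto the subfield $\Qp(g)$ of
$D_{n+1}$. The degree over $\Qp$ of a subfield of $D_m$ divides $m$. Hence
$[\Qp(g):\Qp]$ divides both $n$ and $n+1$, and
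$g\in\Qp\cap S_{n+1}=\Zp^\times$.
\end{proof}

\begin{proposition}\label{prop:field}
$H^0(S_{n+1};L)=\F$.
\end{proposition}

\begin{proof}
The group $S_{n+1}$ fixes $\F$. Suppose that it also fixes some
$b\in L\setminus\F$. The residue field of $L$ is $\F$ by
Lemma~\ref{lem:gross}. So after inverting $b$ or subtracting a constant, we
may assume that $v(b)>0$. The field $K'=K[b]$ is totally ramified over $K$,
so $K'=\F\laurent{\pi}$ for a uniformizer $\pi$. It is finite over its closed
subfield $\F\laurent{b}$, the degree being the order of $b$ as a series in
$\pi$.

Now $S_{n+1}$ preserves $K'$ and its valuation, and fixes $\F$ and $b$. By
continuity it fixes $\F\laurent{b}$ pointwise. So it acts on $K'$ through the
finite group $\Aut(K'/\F\laurent{b})$. By Lemma~\ref{lem:kernel}, the
quotient $S_{n+1}/\Zp^\times$ is then finite. This is false: for
$x\in\mathcal{O}_{n+1}\setminus\Zp$, the elements $1+p^jx$ with $j\ge1$ lie
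in distinct cosets.
\end{proof}

\section{Recovering $E_n^*(X)$ from $\B^*(X)$}\label{sec:compare}

In this section we deduce the main theorem. By Lemma~\ref{lem:flat}, the
action of $S_{n+1}$ on $\B^0$ is $E_n^0$-linear. For an $E_n^0$-module $M$,
we let $S_{n+1}$ act on $\B^0\otimes_{E_n^0}M$ through the first factor.

\begin{lemma}\label{lem:modules}
For every finitely generated $E_n^0$-module $M$, the map
\[
  M\longrightarrow J(M):=H^0(S_{n+1};\B^0\otimes_{E_n^0}M),\qquad
  y\longmapsto 1\otimes y,
\]
is an isomorphism. It is a homeomorphism for the $\m$-adic topology on $M$
and the topology on $J(M)$ induced by the $\m$-adic topology of
$\B^0\otimes_{E_n^0}M$.
\end{lemma}

\begin{proof}
For $M=\F$ the map is bijective by Proposition~\ref{prop:field}, because
$\B^0/\m\B^0=L$. Since $\B^0$ is flat, the functor $J$ is left exact. Thus an
exact sequence $0\to M'\to M\to\F\to0$ maps to an exact sequence
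$0\to J(M')\to J(M)\to J(\F)$. If the two outer maps are bijective, so is the
middle one. By induction, the map is bijective for all $M$ of finite length.

In general, $M$ and $\B^0\otimes_{E_n^0}M$ are $\m$-adically complete, since
they are finitely generated over $E_n^0$ and $\B^0$, respectively. Invariants
commute with inverse limits. So the map $M\to J(M)$ is the inverse limit of
the bijections of discrete groups $M/\m^rM\to J(M/\m^rM)$. This proves both
assertions.
\end{proof}

\begin{theorem}[Theorem~A]\label{thm:main}
For any spectrum $X$, the map
\[
  I:E_n^*(X)\longrightarrow H^0(S_{n+1};\B^*(X))
\]
is a natural isomorphism of topological $E_n^*$-modules with compatible
continuous $G_n$-action. For finite $X$ it gives a natural isomorphism
\begin{equation}\label{eq:recover}
  E_n^*(X)\cong
  H^0\bigl(S_{n+1};\,\B^*\otimes_{E_{n+1}^*}E_{n+1}^*(X)\bigr).
\end{equation}
Hence $E_{n+1}^*(X)$ with its $G_{n+1}$-action determines $E_n^*(X)$ with its
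$G_n$-action.
\end{theorem}

\begin{proof}
The transformation $I$ is $E_n^*$-linear and equivariant along $\G\to G_n$.
So it takes values in the invariants of the kernel $S_{n+1}$, and it respects
the actions of $\G/S_{n+1}=G_n$.

Let $Z$ be finite. By \eqref{eq:basechange} we have
$\B^j(Z)=\B^0\otimes_{E_n^0}E_n^j(Z)$, with $S_{n+1}$ acting only on the
first factor. Lemma~\ref{lem:modules}, applied to $M=E_n^j(Z)$, shows that
$I$ is a topological isomorphism onto the invariants. The same holds for
every $X$ by \eqref{eq:limit}, since invariants commute with inverse limits.
In particular $G_n$ acts continuously on the invariants.

The first isomorphism of \eqref{eq:basechange} now gives \eqref{eq:recover}.
The right side of \eqref{eq:recover}, with its $E_n^*$-module structure and
$G_n$-action, is built from the equivariant module $E_{n+1}^*(X)$ and from
data which do not depend on $X$.
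\end{proof}

The proof applies to much smaller groups than $S_{n+1}$.

\begin{corollary}\label{cor:subgroup}
Let $U\subset S_{n+1}$ be a subgroup whose image in $S_{n+1}/\Zp^\times$ is
infinite. Then $I$ identifies $E_n^*(X)$ with $H^0(U;\B^*(X))$ for every
spectrum $X$.
\end{corollary}

\begin{proof}
The proof of Proposition~\ref{prop:field}, with $U$ in place of $S_{n+1}$,
shows that an invariant outside $\F$ would make the image of $U$ finite. So
$H^0(U;L)=\F$. The proofs of Lemma~\ref{lem:modules} and of the bijectivity
of $I$ then apply to $U$ without change.
\end{proof}

\begin{remark}
Let $g=1+p^2x$ with $x\in\mathcal{O}_{n+1}\setminus\Zp$. Then
$\log g\notin\Qp$, so no positive power of $g$ lies in $\Zp^\times$. By
Corollary~\ref{cor:subgroup}, $E_n^*(X)$ is the kernel of the single
operation $g-1$ on $\B^*(X)$.

The hypothesis of the corollary cannot be weakened. The center $\Zp^\times$
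acts trivially on the ring $E_{n+1}^0$, because its elements lift to
automorphisms of $\wF_{n+1}$. If the image of $U$ is finite, then the product
of the finitely many translates of $u_n$ is a $U$-invariant element of
$\B^0$. Its residue class in $L$ is nonzero of positive valuation, so this
element does not come from $E_n^0$.
\end{remark}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AMS}
M.~Ando, J.~Morava and H.~Sadofsky,
Completions of $\mathbf{Z}/(p)$-Tate cohomology of periodic spectra,
Geom. Topol. 2 (1998), 145--174.

\bibitem{BMRSSWZ}
T.~Barthel, L.~Mann, R.~Ray, T.~M.~Schlank, A.~Senger, J.~Weinstein and
X.~Zhou,
On the chromatic splitting conjecture in coheight 1,
arXiv:2611.27879 (2026).

\bibitem{DH}
E.~S.~Devinatz and M.~J.~Hopkins,
The action of the Morava stabilizer group on the Lubin--Tate moduli space of
lifts,
Amer. J. Math. 117 (1995), 669--710.

\bibitem{Gross}
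B.~H.~Gross,
Ramification in $p$-adic Lie extensions,
Ast\'erisque 65 (1979), 81--102.

\bibitem{Hazewinkel}
M.~Hazewinkel,
Formal groups and applications,
Academic Press, 1978.

\bibitem{Lubin}
J.~Lubin,
One-parameter formal Lie groups over $\mathfrak{p}$-adic integer rings,
Ann. of Math. 80 (1964), 464--484.

\bibitem{LT}
J.~Lubin and J.~Tate,
Formal moduli for one-parameter formal Lie groups,
Bull. Soc. Math. France 94 (1966), 49--59.

\bibitem{Matsumura}
H.~Matsumura,
Commutative ring theory,
Cambridge University Press, 1986.

\bibitem{MRW}
H.~R.~Miller, D.~C.~Ravenel and W.~S.~Wilson,
Periodic phenomena in the Adams--Novikov spectral sequence,
Ann. of Math. 106 (1977), 469--516.

\bibitem{Milne}
J.~S.~Milne,
\'Etale cohomology,
Princeton University Press, 1980.

\bibitem{Ravenel}
D.~C.~Ravenel,
Complex cobordism and stable homotopy groups of spheres,
Academic Press, 1986.

\bibitem{Rezk}
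C.~Rezk,
Notes on the Hopkins--Miller theorem,
Contemp. Math. 220 (1998), 313--366.

\bibitem{Torii03}
T.~Torii,
On degeneration of one-dimensional formal group laws and stable homotopy
theory,
Amer. J. Math. 125 (2003), 1037--1077.

\bibitem{Torii10}
T.~Torii,
Comparison of Morava $E$-theories,
Math. Z. 266 (2010), 933--951; arXiv:0901.3396.

\end{thebibliography}
}

\end{document}
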